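\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\barx}{\overline{x}}

\title[Generalized derivatives]
{Generalized derivatives:\\ sparse multipliers and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized derivative is a map between monic polynomials that commutes
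with affine changes of the variable and is linear on polynomials whose
roots sum to zero. We determine which generalized derivatives satisfy
Rolle's theorem, that is, preserve real-rootedness. One test polynomial
decides the question in every degree, as conjectured by Blekherman,
Lindberg and Shu. The result is part of an extension of the
P\'olya--Schur theorem to polynomials with prescribed support. For any
finite set of exponents, the invertible multipliers preserving
real-rootedness are characterized by a sign condition and finitely many
test polynomials. If just one exponent is missing, a single explicit test
suffices. We then show that these real-rootedness theorems need not have
sum-of-squares certificates. In every degree at least five there is an
example whose Hermite matrix is not a sum of squares. From degree seven
on, its Laguerre inequality is not a sum of squares either, which
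disproves a second conjecture of Blekherman, Lindberg and Shu.
\end{abstract}

\subjclass[2020]{Primary 26C10; Secondary 12D10, 05E05, 14P10, 30C15}

\keywords{real-rooted polynomial, multiplier sequence, P\'olya--Schur
theorem, symmetric hyperbolic polynomial, Hermite matrix, sum of squares}

\maketitle

\section{Introduction}

Let $P(t)=\prod_{i=1}^n(t-x_i)$, let $\barx$ be the mean of the roots,
and put $z_i=x_i-\barx$. Fix $2\le r\le n$ and real numbers
$\gamma_0=1,\gamma_2,\ldots,\gamma_r$. We call
\begin{equation}\label{eq:J}
J_\gamma(t;x)=\sum_{\substack{0\le k\le r\\ k\ne1}}
(-1)^k\gamma_k\,e_k(z)\,(t-\barx)^{r-k}
\end{equation}
a \emph{generalized derivative} of $P$, where $e_k$ is the $k$-th
elementary symmetric polynomial. These are exactly the maps from monic
polynomials of degree $n$ to monic polynomials of degree $r$ that commute
with affine changes of $t$ and are affine-linear in the coefficients of
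$P$ when $\barx=0$. The choice $\gamma_k=\binom rk/\binom nk$ gives the
monic multiple of $P^{(n-r)}$. We say that $J_\gamma$ is
\emph{hyperbolic} if it has only real roots for every $x\in\bR^n$. Its
discriminant is then a nonnegative form in the differences $x_i-x_l$.

For ordinary derivatives, Sottile and Mukhin asked whether this
nonnegativity is explained by a sum of squares. Sanyal, Sturmfels and
Vinzant \cite{SSV} proved that it is for $P'$. Riener and Shapiro
\cite{RS} proved it for $r\le4$, by factoring the Hermite matrix, and
conjectured such a factorization for all derivatives. In a related
direction, Kummer \cite{Kummer} wrote Newton's inequalities as sums of
squares. Two broader questions lie behind this work. Which maps with the
symmetries of the derivative satisfy Rolle's theorem? And is there always
a sum of squares behind such a theorem?

Blekherman, Lindberg and Shu \cite{BLS} proposed answers to both in their
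study of symmetric hyperbolic polynomials. The polynomials $J_\gamma$ are
the restrictions $p(t\one-x)$ of their \emph{hook-shaped} forms
$p=\sum_k a_ke_1^{r-k}e_k$ with $p(\one)=1$. Consider the configuration
$x^\circ=(1,\ldots,1,1-n)$, for which $e_k(x^\circ)=(1-k)\binom nk$, and
write
\begin{equation}\label{eq:y}
J_\gamma(t;x^\circ)=\prod_{i=1}^r(t-y_i),\qquad\text{so that}\qquad
\sum_iy_i=0,\qquad \gamma_k=\frac{e_k(y)}{(1-k)\binom nk}.
\end{equation}

\begin{conjecture}[single-test conjecture, {\cite[Section~2]{BLS}}]
\label{conj:test}
$J_\gamma$ is hyperbolic if and only if the $y_i$ are real and either at
most one of them is negative or at most one is positive.
\end{conjecture}

\begin{conjecture}[sum-of-squares conjecture, {\cite[Section~2]{BLS}}]
\label{conj:sos}
If $J_\gamma$ is hyperbolic, then its Laguerre form
$\cL_\gamma=(\partial_tJ_\gamma)^2-J_\gamma\,\partial_t^2J_\gamma$ is a
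sum of squares in $\bR[t,x]$.
\end{conjecture}

In \cite{BLS} the condition of Conjecture~\ref{conj:test} is shown to be
necessary in all degrees and sufficient for $r\le4$, and computations
supporting both conjectures are reported for $r\le6$. The proof for
$r\le4$ extends the operator to all polynomials of degree at most $n$,
where the theorem of P\'olya and Schur applies. The same paper shows that
such an extension need not exist for $r\ge5$. So the classifications of
P\'olya--Schur \cite{PS} and Borcea--Br\"and\'en \cite{BB} do not settle
the question.

We prove the first conjecture and disprove the second.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:test} holds for all $2\le r\le n$. In particular, if
$z\in\bR^n$ and $y\in\bR^r$ both have sum zero and $y$ has at most one
negative entry, then
\[
\sum_{\substack{0\le k\le r\\ k\ne1}}
\frac{(-1)^k\,e_k(z)\,e_k(y)}{(1-k)\binom nk}\;t^{r-k}
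\]
has only real roots.
\end{theorem}

This is a case of a theorem about polynomials with prescribed support. We
count the zero polynomial as real-rooted. For a finite set $S$ of
nonnegative integers, let $\bR[w]_S$ be the span of the monomials $w^k$,
$k\in S$, and let $\cH_S$ be the set of its real-rooted members. A real
sequence $(\gamma_k)_{k\in S}$ defines the operator
$T_\gamma w^k=\gamma_kw^k$, which we call a \emph{preserver} if
$T_\gamma\cH_S\subseteq\cH_S$. Applying a preserver to $w^k(1-w^2)$ shows
that
\begin{equation}\label{eq:sign}
\gamma_k\gamma_{k+2}\ge0\qquad\text{whenever }k,\,k+2\in S.
\end{equation}
For $S=\{0,\ldots,n\}$, the P\'olya--Schur theorem in bounded degree says
that $T_\gamma$ is a preserver if and only if \eqref{eq:sign} holds and
$T_\gamma(1+w)^n$ is real-rooted. The statement keeps this form when one
exponent is removed.

\begin{theorem}\label{thm:one-gap}
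Let $0<j<n$ and $S=\{0,\ldots,n\}\setminus\{j\}$, and put
\[
g_{n,j}(w)=(1+w)^{n-1}\bigl(j-(n-j)w\bigr)=\sum_k(j-k)\binom nkw^k .
\]
Then $T_\gamma$ is a preserver if and only if \eqref{eq:sign} holds and
$T_\gamma g_{n,j}$ is real-rooted.
\end{theorem}

For a general support the test polynomials are defined as follows. Let
$f\in\cH_S$ have at least two terms, and write
\begin{equation}\label{eq:factor}
f=c\,w^a\prod_{i=1}^s(w-x_i)^{m_i},\qquad \deg f=b,
\end{equation}
with distinct nonzero $x_i$. Let $W(f)$ be the space of polynomials in
$\bR[w]_S$ that have degree at most $b$ and are divisible by
$w^a\prod_i(w-x_i)^{m_i-1}$. It contains $f$ and $wf'$. We call $f$
\emph{rigid} if these two span $W(f)$. In other words, the only
first-order deformations of $f$ in $\bR[w]_S$ that keep its
multiplicities come from the scalings $f\mapsto c'f(\lambda w)$.

\begin{theorem}\label{thm:support}
For every finite $S$ there are only finitely many rigid polynomials in
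$\cH_S$ up to scaling. If all $\gamma_k$ are nonzero, then $T_\gamma$ is
a preserver if and only if \eqref{eq:sign} holds and $T_\gamma f$ is
real-rooted for every rigid $f$.
\end{theorem}

Our last result concerns certificates. The Hermite matrix $H(J)$ of a
monic polynomial $J$ of degree $r$ has entries $\sum_\xi\xi^{i+l}$,
$0\le i,l<r$, where $\xi$ runs over the roots. It is positive
semidefinite exactly when $J$ is real-rooted. It is an \emph{SOS matrix}
if $H(J)=A^{\mathsf T}A$ for a polynomial matrix $A$; see \cite{NPT}.

\begin{theorem}\label{thm:nosos}
Let $r=n\ge5$, and let $J_\gamma$ be the hyperbolic generalized
derivative with $y=(1,\ldots,1,2,2,-n-1)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The Hermite matrix $H(J_\gamma)$ is not an SOS matrix over
$\bR[x]$.
\item If $n\ge7$, the nonnegative form $\cL_\gamma$ is not a sum of
squares. Hence Conjecture~\ref{conj:sos} is false.
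\end{enumerate}
\end{theorem}

For $n=5$ this is the quintic of \cite{BLS}. It was found there by
computer that its Laguerre form is a sum of squares, but that it is not
SOS-hyperbolic in the sense of \cite{Saunderson}. Part (a) strengthens
the latter statement. Theorem~\ref{thm:nosos} does not contradict the
conjectures of \cite{RS} on ordinary derivatives, which we do not treat.
It shows that symmetry, linearity on centered polynomials and
real-rootedness together cannot account for a Hermite factorization. We
do not know whether the discriminants of our examples are sums of
squares.

The tests that accompany \eqref{eq:sign} are collected below.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Support & Test polynomials & Reference\\
\midrule
$\{0,\ldots,n\}$ & $(1+w)^n$ & \cite{PS,BB}\\
$\{0,\ldots,n\}\setminus\{j\}$ & $g_{n,j}$ & Theorem~\ref{thm:one-gap}\\
any finite set, all $\gamma_k\ne0$ & the rigid polynomials &
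Theorem~\ref{thm:support}\\
\bottomrule
\end{tabular}
\end{center}

The three positive results are proved by a maximum principle. We multiply
$\gamma_k$ by $e^{-\tau k^2}$, which gives a preserver for large $\tau$,
and lower $\tau$ until some image acquires a multiple zero. This is the
flow behind the de Bruijn--Newman constant \cite{dB,CSV}, here applied to
all inputs at once. An extreme-point argument, modelled on Riener's proof
of the degree principle \cite{Riener}, makes the critical input rigid.
With one missing exponent, the Lagrange conditions at that input then
contradict Rolle's theorem. The test polynomial $g_{n,1}$ and the
first-order operator that produces it are taken from \cite{BLS}. For
Theorem~\ref{thm:nosos} we extend a hypothetical certificate from the
hyperplane $\barx=0$ to all of $\bR^n$ and evaluate it on the line
$x_1=\cdots=x_n$.

Section~\ref{sec:prelim} contains four lemmas on real-rooted polynomials.
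Section~\ref{sec:support} treats arbitrary supports, and
Section~\ref{sec:one-gap} treats one missing exponent, with consequences
for discriminants and entire functions. The examples without certificates
are in Section~\ref{sec:nosos}, and Section~\ref{sec:questions} lists
open problems.

\section{Sections, multiple zeros and the Gaussian flow}\label{sec:prelim}

We write $\bR[w]_n$ for the polynomials of degree at most $n$, $[w^k]f$
for a coefficient of $f$, and $\theta=w\,d/dw$.

\subsection{Consequences of Rolle's theorem}
We call $f\in\bR[w]_n$ \emph{strictly real-rooted} if the binary form
$v^nf(w/v)$ is a product of $n$ pairwise nonproportional real linear
forms. By Rolle's theorem, differentiating a binary form in a nonzero
real direction preserves both real-rootedness and strict
real-rootedness. For $f=\sum_k\binom nkf_kw^k$ and $0\le a<b\le n$ define
the \emph{section}
\[
f_{[a,b]}=\sum_{k=a}^b\binom{b-a}{k-a}f_kw^{k-a}\in\bR[w]_{b-a}.
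\]

\begin{lemma}\label{lem:sections}
Sections of a (strictly) real-rooted polynomial are (strictly)
real-rooted. If $f$ is real-rooted, $f_k=0$, and $f$ has nonzero
coefficients on both sides of $k$, then $f_{k-1}f_{k+1}<0$.
\end{lemma}

\begin{proof}
Up to a constant, $f_{[a,b]}$ is obtained by applying
$\partial_w^a\partial_v^{n-b}$ to the binary form. For the second claim
let $a<k<b$ be the nearest indices with nonzero coefficients. Then
$f_a+f_bw^{b-a}$ is real-rooted, so $b-a=2$ and $f_af_b<0$.
\end{proof}

The next lemma is a real form of Grace's apolarity theorem.

\begin{lemma}\label{lem:polar}
Let $A$ be a linear functional on $\bR[w]_n$ such that
$s\mapsto A((1+sw)^n)$ is strictly real-rooted. Let $f$ be real-rooted of
degree $n$ with $A(f)=0$, and let $x_1\ne x_2$ be zeros of $f$. Then
\[
A\Bigl(\frac f{w-x_1}\Bigr)\,A\Bigl(\frac f{w-x_2}\Bigr)>0 .
\]
\end{lemma}

\begin{proof}
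For real $x$ we have
$A\bigl((w-x)(v+sw)^{n-1}\bigr)
=\frac1n(\partial_s-x\partial_v)A\bigl((v+sw)^n\bigr)$.
Put $Q=f/((w-x_1)(w-x_2))$ and $\alpha_i=A(w^iQ)$. Using the identity
once for each linear factor of $Q$, we find that
$\alpha_0v^2+2\alpha_1vs+\alpha_2s^2$ has two nonproportional real
factors. The product in the lemma is
\[
(\alpha_1-x_2\alpha_0)(\alpha_1-x_1\alpha_0)
=\alpha_1^2-\alpha_0\alpha_2+\alpha_0A(f),
\]
which is therefore positive.
\end{proof}

\subsection{Perturbing a multiple zero}

\begin{lemma}\label{lem:perturb}
Let $\phi\ne0$ have a zero of order $m\ge2$ at $w=1$. Suppose that
$\phi_\epsilon=\phi+\epsilon\psi+O(\epsilon^2)\in\bR[w]_n$ is real-rooted
for small $\epsilon>0$. Then either $\psi(1)=0$, or $m=2$ and
$\psi(1)\phi''(1)<0$.
\end{lemma}

\begin{proof}
The real-rooted polynomials $\epsilon^{-1}\phi_\epsilon(1+\epsilon^{1/m}v)$
converge to $\phi^{(m)}(1)v^m/m!+\psi(1)$, so this binomial is
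real-rooted.
\end{proof}

We will use the operator $(\theta+1)f=(wf)'$ to lower multiplicities. It
preserves real-rootedness and lowers the order of each nonzero zero of
$f$ by one. If $f$ has $n$ simple nonzero real zeros and degree $n$, so
does $(\theta+1)f$.

The \emph{Gaussian flow} is $E_\tau=e^{-\tau\theta^2}$, the multiplier
with entries $e^{-\tau k^2}$. A classical theorem of Laguerre says that
$E_\tau$ preserves real-rootedness for $\tau\ge0$; see \cite{CC}. The
following is the analogue of a well-known property of the heat flow
\cite{CSV}.

\begin{lemma}\label{lem:flow}
If $f\ne0$ is real-rooted and $\tau>0$, then all nonzero zeros of
$E_\tau f$ are real and simple.
\end{lemma}

\begin{proof}
Suppose there is a multiple nonzero zero. The flow commutes with
$\theta+1$ and with scalings, so we may assume that $\phi=E_\tau f$ has a
zero of order exactly two at $1$. For $0<\epsilon<\tau$ the polynomial
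$E_{\tau-\epsilon}f=\phi+\epsilon\theta^2\phi+O(\epsilon^2)$ is
real-rooted. Since $(\theta^2\phi)(1)=\phi''(1)$, this contradicts
Lemma~\ref{lem:perturb}.
\end{proof}

\section{A finite test for arbitrary supports}\label{sec:support}

Throughout this section $S\subseteq\{0,\ldots,n\}$, and $T=T_\gamma$ has
all entries nonzero. Both $\cH_S$ and rigidity are invariant under
$f\mapsto cf(\lambda w)$ for real $c,\lambda\ne0$.

\subsection{Rigid polynomials}

\begin{lemma}\label{lem:finite}
Up to scaling there are finitely many rigid polynomials. If $f$ in
\eqref{eq:factor} is rigid and exactly $\nu$ integers of $[a,b]$ are
missing from $S$, then $s\le\nu+1$.
\end{lemma}

\begin{proof}
The multiples of $w^a\prod_i(w-x_i)^{m_i-1}$ of degree at most $b$ form a
space with basis $f,f/(w-x_1),\ldots,f/(w-x_s)$. The subspace $W(f)$ is
cut out by $\nu$ linear equations, so $2\ge s+1-\nu$.

Now fix $a$ and the $m_i$. Membership in $\bR[w]_S$ is a system of
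polynomial equations in $(c,x_1,\ldots,x_s)$. The partial derivatives of
$f$ in these variables are nonzero multiples of the basis above, so the
kernel of the Jacobian is identified with $W(f)$. At a rigid point it is
spanned by the two scaling directions. After we add the equations $c=1$
and $x_1=1$, the rigid points are thus nonsingular isolated solutions,
and there are finitely many of these.
\end{proof}

\begin{lemma}[reduction to a rigid input]\label{lem:slide}
Let $T$ be a preserver. If $Tf$ has a multiple nonzero zero for some
nonzero $f\in\cH_S$, then there is a rigid $f$ such that $Tf$ has a
multiple zero at $1$.
\end{lemma}

\begin{proof}
The set $Z=\{f\in\cH_S:(Tf)(1)=(Tf)'(1)=0\}$ is closed and invariant
under scalar multiplication. After scaling the given polynomial, we see
that it has a nonzero member. Choose one whose lowest and highest
exponents $a<b$ have the smallest difference. Let $Z'$ consist of the
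members of $Z$ that are supported in $[a,b]$ and satisfy $[w^a]f=1$.
This set is compact. Otherwise a normalized unbounded sequence in it
would accumulate at a nonzero member of $Z$ supported in $[a+1,b]$.

Let $f\in Z'$ have the largest Euclidean coefficient norm. Its degree is
$b$, by minimality. For $u\in W(f)$ and small $\epsilon$ of either sign,
$f+\epsilon u$ is real-rooted. Indeed, after we divide by
$w^a\prod_i(w-x_i)^{m_i-1}$, we are perturbing a polynomial of degree $s$
with simple real zeros inside $\bR[w]_s$. Hence $Tf+\epsilon Tu$ is
real-rooted for both signs of $\epsilon$, and Lemma~\ref{lem:perturb}
gives $(Tu)(1)=0$.

If $\dim W(f)\ge3$, some nonzero $u\in W(f)$ also satisfies $(Tu)'(1)=0$
and $[w^a]u=0$. Then $f\pm\epsilon u\in Z'$, and one of the two has
larger norm than $f$. So $f$ is rigid.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:large}
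If \eqref{eq:sign} holds, then $E_\tau T$ is a preserver for some
$\tau\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are $\tau_i\to\infty$ and $f^{(i)}\in\cH_S$ such that
$\phi^{(i)}=E_{\tau_i}Tf^{(i)}$ has a nonreal zero. By scaling, assume
that this zero has modulus one and that $\phi^{(i)}$ has norm one. Along
a subsequence, $\phi^{(i)}\to\phi\ne0$, and $\phi$ has a zero on the unit
circle that is nonreal or multiple. Let $a<b$ be the lowest and highest
exponents of $\phi$. Then $a,b\in S$ and $b-a\ge2$. If $b-a=2$, the two
extreme coefficients of $\phi$ have the same sign.

The coefficients of $f^{(i)}$ satisfy $|f^{(i)}_k|=O(e^{\tau_ik^2})$, and
this is their exact order for $k=a$ and $k=b$. For $a<k<b$ it follows
that
\[
|f^{(i)}_k|\le C\,|f^{(i)}_a|^{\frac{b-k}{b-a}}\,
|f^{(i)}_b|^{\frac{k-a}{b-a}}\,e^{-\tau_i(k-a)(b-k)} .
\]
Scale the real-rooted section $f^{(i)}_{[a,b]}$ by positive constants so
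that its extreme coefficients have modulus one. A subsequence then
converges to $\pm1\pm w^{b-a}$. This limit is real-rooted, so $b-a=2$ and
$f^{(i)}_af^{(i)}_b<0$ along the subsequence. Since
$\gamma_a\gamma_{a+2}>0$, the extreme coefficients of $\phi$ have
opposite signs, a contradiction.
\end{proof}

\begin{proposition}\label{prop:first}
Suppose that \eqref{eq:sign} holds and that $T$ is not a preserver. Then
there are $\tau>0$ and a rigid $f$ such that $E_\tau T$ is a preserver
and $E_\tau Tf$ has a multiple zero at $1$.
\end{proposition}

\begin{proof}
The set of times at which $E_\tau T$ is a preserver is closed. It is
nonempty by Lemma~\ref{lem:large}, and by Laguerre's theorem it is an
interval $[\tau,\infty)$, with $\tau>0$. Take $\tau_i\uparrow\tau$ and
$f^{(i)}\in\cH_S$ of norm one such that $E_{\tau_i}Tf^{(i)}$ has a
nonreal zero of modulus one. Let $f$ be a limit point of the $f^{(i)}$.
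The polynomial $E_\tau Tf$ is nonzero and real-rooted, so two conjugate
zeros have merged at $1$ or at $-1$. Now apply Lemma~\ref{lem:slide} to
$E_\tau T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Finiteness is Lemma~\ref{lem:finite}, and the conditions are clearly
necessary. Suppose they hold but $T$ is not a preserver, and take $\tau$
and $f$ from Proposition~\ref{prop:first}. Then $Tf$ is real-rooted, so
the nonzero zeros of $E_\tau Tf$ are simple by Lemma~\ref{lem:flow}. This
is a contradiction.
\end{proof}

\begin{example}\label{ex:two-gaps}
Let $S=\{0,2,4,5\}$. A rigid polynomial with $a=0$ and $b=5$ has at most
three distinct zeros, so it has a triple zero or two double zeros. Up to
scaling, the members of $\bR[w]_S$ of these two kinds with $a=0$ and
$b=5$ are
\[
(1+w)^3(3-9w+8w^2)\qquad\text{and}\qquad(1+w-w^2)^2(1-2w).
\]
The first is the direct analogue of $g_{n,j}$, but it is not
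real-rooted. So the test polynomial is the second, $1-5w^2+5w^4-2w^5$.
\end{example}

\section{One missing exponent}\label{sec:one-gap}

Let $0<j<n$ and $S=\{0,\ldots,n\}\setminus\{j\}$, and put
\[
h=T_\gamma g_{n,j}=\sum_k(j-k)\binom nk\gamma_kw^k .
\]
By Lemma~\ref{lem:finite}, a rigid polynomial now has at most two
distinct nonzero zeros. We show that $h$ controls the images of all of
them.

\subsection{The single test}

\begin{proposition}\label{prop:simple}
Let $T=T_\gamma$ be a preserver with nonzero entries, and let $h$ be
strictly real-rooted. Then for every nonzero $f\in\cH_S$, the nonzero
zeros of $Tf$ are simple.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:slide} gives a rigid $f$ such that $\phi=Tf$ has
a zero of order $m\ge2$ at $1$. Replacing $T$ by $(\theta+1)^{m-2}T$
keeps the hypotheses, so we may assume $m=2$. Changing the sign of $f$ if
necessary, we have $\phi''(1)>0$. Let $a<b$ be the extreme exponents of
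$f$. Neither equals $j$.

Suppose first that $j\notin[a,b]$. By the symmetry $w^k\mapsto w^{n-k}$
we may assume $j<a$. Lemma~\ref{lem:finite} gives
$f=cw^a(1+\lambda w)^{b-a}$. With $G=\sum_{k\in S}\binom nk\gamma_kw^k$
we have
\[
\phi=c\,w^aG_{[a,b]}(\lambda w),\qquad
h_{[j,b]}=-(b-j)\,w\,G_{[j+1,b]} .
\]
By the second identity and Lemma~\ref{lem:sections}, $G_{[j+1,b]}$ is
strictly real-rooted, and hence so is its section $G_{[a,b]}$. This
contradicts the double zero of $\phi$.

So $a<j<b$. Restrict $T$ to polynomials supported in $[a,b]$ and divide
by $w^a$. This replaces $(n,j,h)$ by $(b-a,j-a,h_{[a,b]})$, so we may
assume $a=0$ and $b=n$. Since $[w^j]f=0$, the polynomial $f$ has zeros of
both signs. Thus
\[
f=c(w-x_1)^{m_1}(w-x_2)^{m_2},\qquad x_1<0<x_2 .
\]
By Lemma~\ref{lem:sections}, $[w^j]f'\ne0$. We can therefore choose a
value for the missing entry $\gamma_j$ such that the functional
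$B(u)=\sum_{k=0}^n\gamma_k[w^k]u$ satisfies $B(f')=0$. On $\bR[w]_S$ we
have $B(u)=(Tu)(1)$, and in particular $B(f)=0$.

Let $u\in\bR[w]_n$ be such that $f+\epsilon u$ is real-rooted for small
$\epsilon>0$. As $[w^j]f'\ne0$, the implicit function theorem gives a
translation of $w$ by $\kappa\epsilon+O(\epsilon^2)$ that removes the
coefficient of $w^j$. We obtain a path
$f+\epsilon(u+\kappa f')+O(\epsilon^2)$ in $\cH_S$. Its image under $T$
is real-rooted, so Lemma~\ref{lem:perturb} gives
$B(u)=B(u+\kappa f')\le0$. We may take $u=\pm f/(w-x_i)$, and also
$u=-f/(w-x_i)^2$ when $m_i\ge2$. Hence
\begin{equation}\label{eq:lagrange}
B\Bigl(\frac f{w-x_i}\Bigr)=0,\qquad
\beta_i:=(m_i-1)\,B\Bigl(\frac f{(w-x_i)^2}\Bigr)\ge0\qquad(i=1,2),
\end{equation}
where $\beta_i=0$ if $m_i=1$. By partial fractions, $B$ also vanishes on
$f/((w-x_1)(w-x_2))$.

Now put $A(u)=B(ju-wu')$. Then $A((1+sw)^n)=h(s)$, so
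Lemma~\ref{lem:polar} applies to $A$. For a polynomial $u$ with zeros
$x_l$ of multiplicities $\mu_l$,
\[
wu'=\sum_l\mu_l\Bigl(u+x_l\frac u{w-x_l}\Bigr).
\]
Inserting $u=f$ and $u=f/(w-x_i)$, and using \eqref{eq:lagrange}, we get
\[
A(f)=0,\qquad A\Bigl(\frac f{w-x_i}\Bigr)=-x_i\beta_i .
\]
Lemma~\ref{lem:polar} gives $x_1x_2\beta_1\beta_2>0$. This is impossible,
since $x_1x_2<0$ and $\beta_1,\beta_2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-gap}]
The conditions are necessary because $g_{n,j}\in\cH_S$. Assume that they
hold, and first that all entries are nonzero. If $T_\gamma$ is not a
preserver, take $\tau$ and $f$ from Proposition~\ref{prop:first}. The
test polynomial of the preserver $E_\tau T_\gamma$ is $E_\tau h$, which
is strictly real-rooted by Lemma~\ref{lem:flow}. This contradicts
Proposition~\ref{prop:simple}.

Preservers form a closed set. It therefore remains to approximate a
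general $\gamma\ne0$ by sequences with nonzero entries that satisfy both
conditions. Let $a\le b$ be the extreme exponents of $h$. We claim that
\begin{equation}\label{eq:interval}
\gamma_k\ne0\qquad\text{for all }k\in S\cap[a,b].
\end{equation}
If $\gamma_k=0$, Lemma~\ref{lem:sections} gives $h_{k-1}h_{k+1}<0$. Then
$k-1$ and $k+1$ lie in $S$ on the same side of $j$, so
$\gamma_{k-1}\gamma_{k+1}<0$, against \eqref{eq:sign}.

After applying $E_\tau$ for a small $\tau>0$, the nonzero zeros of $h$
are simple. If $b<n$ and $b+1\ne j$, add to $h$ a small multiple of
$w^{b+1}$, with a sign that respects \eqref{eq:sign}. This creates one
large real zero. If $b+1=j$, add a small multiple of $w^{b+2}$ whose sign
is opposite to that of $h_b$. This creates two large real zeros, and
$\gamma_b\gamma_{b+2}>0$. In both cases the nonzero zeros stay real and
simple. We continue until $b=n$, and then proceed symmetrically until
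$a=0$.
\end{proof}

\begin{example}
For $2\le j\le n-2$ the entries of a preserver need be neither of one
sign nor alternating, unlike those of a classical multiplier sequence.
Take $n=4$, $j=2$ and
$(\gamma_0,\gamma_1,\gamma_3,\gamma_4)=(1/\sqrt2,1,1,-1/\sqrt2)$. Then
\eqref{eq:sign} holds and $h=\sqrt2\,(1+\sqrt2\,w-w^2)^2$, so $T_\gamma$
is a preserver.
\end{example}

\subsection{Generalized derivatives and their discriminants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $j=1$, and set $\gamma_k=0$ for $k>r$. The members of $\cH_S$ with
constant term one are the products $\prod_i(1+z_iw)$ with $z$ real of sum
zero. Their scalar multiples are dense in $\cH_S$. Indeed, any other
nonzero member has a zero of order at least two at the origin, and this
zero can be split into small nonzero real zeros whose reciprocals have
any prescribed sum. Comparing with \eqref{eq:J}, we see that $J_\gamma$
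is hyperbolic if and only if $T_\gamma$ is a preserver.

By \eqref{eq:y} we have $h=\prod_i(1+y_iw)$. So it suffices to show, for
real $y\ne0$, that \eqref{eq:sign} is equivalent to the condition on the
signs of the $y_i$. Here $h_0=1$ and $h_2<0$. If \eqref{eq:sign} holds,
then by \eqref{eq:interval} all $\gamma_k$ are nonnegative, possibly
after replacing $w$ by $-w$. The coefficients of $h$ then change sign
once, so exactly one $y_i$ is negative by Descartes' rule. Conversely,
suppose that exactly one $y_i$ is negative. Descartes' rule is exact for
real-rooted polynomials, so $h_k\le0$ for all $k\ge2$, and all $\gamma_k$
are nonnegative. The case of one positive $y_i$ follows by $w\mapsto-w$.
\end{proof}

The discriminant of an ordinary derivative vanishes at a real $x$ exactly
when $n-r+2$ roots coincide \cite[Section~2]{RS}. For a generic
hyperbolic $J_\gamma$ the real zero locus is smaller.

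\begin{corollary}[real zero locus]
Suppose that $y$ has $r-1$ distinct positive entries, and let
$x\in\bR^n$. Then the discriminant of $J_\gamma(\,\cdot\,;x)$ is
nonnegative, and it vanishes if and only if at least $n-r+2$ of the $x_i$
equal $\barx$.
\end{corollary}

\begin{proof}
Put $f=\prod_i(1+z_iw)$ and
$\gamma'_k=\gamma_k\binom nk/\binom rk$ for $k\le r$, $k\ne1$. Then
$T_\gamma f=T_{\gamma'}f_{[0,r]}$. The test polynomial of $\gamma'$ in
degree $r$ is $\prod_i(1+y_iw)$, and the entries of $\gamma'$ are nonzero
by \eqref{eq:interval}. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:simple}, all roots of $J_\gamma$ are real and only
$\barx$ can be multiple. It is a multiple root exactly when
$e_{r-1}(z)=e_r(z)=0$. By Lemma~\ref{lem:sections} this means
$\deg f\le r-2$.
\end{proof}

\subsection{Unbounded degree}
The Laguerre--P\'olya class consists of the locally uniform limits of
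real-rooted polynomials. A series $\sum_kc_kw^k/k!$ belongs to it if and
only if all its Jensen polynomials $\sum_k\binom nkc_kw^k$ are
real-rooted \cite{PS,CC}.

\begin{corollary}
Fix $j\ge1$. A real sequence $(\gamma_k)_{k\ne j}$ preserves
real-rootedness on all polynomials without a term $w^j$ if and only if
\eqref{eq:sign} holds and $\sum_k(j-k)\gamma_kw^k/k!$ is in the
Laguerre--P\'olya class.
\end{corollary}

\begin{proof}
The Jensen polynomials of index $n>j$ are the polynomials
$T_\gamma g_{n,j}$, and those of smaller index are sections of these.
Apply Theorem~\ref{thm:one-gap} for each $n>j$.
\end{proof}

\section{Where sums of squares stop}\label{sec:nosos}

Let $r=n\ge5$ and $y=(1,\ldots,1,2,2,-n-1)$. The corresponding
$J=J_\gamma$ is hyperbolic by Theorem~\ref{thm:main}. Any certificate
restricts to the hyperplane $X=\{e_1=0\}\subset\bR^n$, so it is enough to
exclude certificates there. A polynomial is \emph{multiaffine} if it has
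degree at most one in each variable. We write $\delta_1,\ldots,\delta_n$
for the standard basis of $\bR^n$.

\subsection{Leaving the hyperplane}
The following lemma is a very special case of the theory of power ideals
\cite{AP}.

\begin{lemma}\label{lem:multiaffine}
If a polynomial function $q$ on $X$ has degree at most two along every
line of direction $\delta_i-\delta_l$, then it is the restriction of a
multiaffine polynomial.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. On
$X\cap\{x_n=0\}$ the function $q$ agrees with a multiaffine polynomial
$q_0(x_1,\ldots,x_{n-1})$. Using $x_1,\ldots,x_{n-1}$ as coordinates on
$X$, write $q-q_0=x_nq_1(x_1,\ldots,x_{n-1})$. Along $\delta_i-\delta_n$
the left side has degree at most two and $x_n$ has degree one. Hence
$q_1$ is multiaffine, and so is $q_0+x_nq_1$.
\end{proof}

From now on we extend $J$ from $X$ to $\bR^n$ by the formula
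\[
J(t;x)=\sum_{k=0}^n(-1)^k\gamma_ke_k(x)\,t^{n-k},
\]
with a constant $\gamma_1$ still to be chosen. Primes on $J$ denote
derivatives in $t$, and $\cL=J'^2-JJ''$. Put
\[
G(w)=J(1;w\one),\qquad h=G-wG',\qquad \rho=G/w .
\]
By \eqref{eq:y},
\begin{equation}\label{eq:rho}
h(w)=(1-w)^{n-3}(1-2w)^2\bigl(1+(n+1)w\bigr),\qquad \rho'=-h/w^2 .
\end{equation}
Changing $\gamma_1$ adds a constant to $\rho$, and we choose it so that
$\rho(1)=0$. Then $G$ vanishes to order $n-2$ at $1$. Since $h>0$ on
$(\frac12,1)$, we also have
\begin{equation}\label{eq:values}
\rho(\tfrac12)>\rho(1)=0 .
\end{equation}
Differentiating $J(t;w\one)=t^nG(w/t)$ in $t$ gives
\begin{equation}\label{eq:diag}
J'(1;w\one)=(n-1)G+h,\qquad \cL(1;w\one)=(n-1)G^2+h^2+wGh' .
\end{equation}

\begin{lemma}\label{lem:squares}
Suppose that $\cL(1;x)=\sum_aq_a(x)^2$ on $X$. Then the $q_a$ extend to
multiaffine polynomials on $\bR^n$. For any such extensions put
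$R_a(w)=q_a(w\one)$. Then $(R_a/w)'$ vanishes at $\frac12$, and it
vanishes to order at least $n-4$ at $1$.
\end{lemma}

\begin{proof}
The polynomial $\cL(1;x)$ has degree at most two in each variable, hence
at most four along $\delta_i-\delta_l$. Leading terms of real squares
cannot cancel, so Lemma~\ref{lem:multiaffine} applies to each $q_a$.

The points $w(\one-n\delta_i)$ lie in $X$. At these points
$J=\prod_l(t-wy_l)$, so
\[
\cL\bigl(1;w(\one-n\delta_i)\bigr)=\sum_l\prod_{m\ne l}(1-wy_m)^2 .
\]
This vanishes at $w=\frac12$, and to order $2(n-4)$ at $w=1$. Hence each
$q_a(w(\one-n\delta_i))$ vanishes at $\frac12$, and to order at least
$n-4$ at $1$. Since $q_a$ is affine in $x_i$,
\[
\frac1n\sum_{i=1}^nq_a\bigl(w(\one-n\delta_i)\bigr)
=R_a-wR_a'=-w^2(R_a/w)' .\qedhere
\]
\end{proof}

We use one more observation twice. If a polynomial has degree at most two
in each variable and vanishes on $X$, then it equals $e_1\Lambda$ with
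$\Lambda$ multiaffine, because degrees in each variable add under
multiplication. In particular $\deg\Lambda\le n$.

\subsection{The Hermite matrix}

\begin{proof}[Proof of Theorem~\ref{thm:nosos}{\rm(a)}]
Write $(J(t)-J(\xi))/(t-\xi)=\sum_{l=0}^{n-1}u_l(t)\xi^l$, where the
$u_l$ are polynomials in $t$ and $x$. Summing over the roots $\xi$ of $J$
gives the classical identity
\[
u(t)^{\mathsf T}H(J)\,u(s)
=\sum_\xi\frac{J(t)}{t-\xi}\,\frac{J(s)}{s-\xi}
=\frac{J(t)J'(s)-J'(t)J(s)}{t-s}.
\]
If $H(J)$ is an SOS matrix, then on $X$ this kernel equals
$\sum_aQ_a(t;x)Q_a(s;x)$ for some polynomials $Q_a$. At $s=t$ we get
$\cL=\sum_aQ_a^2$, so each $Q_a$ is a form of degree $n-1$ on
$\bR\times X$.

By Lemma~\ref{lem:squares}, $Q_a(1;x)$ has a multiaffine extension $q_a$.
Its component of degree $n$ vanishes on $X$, and we discard it. The
component $q_a^{\rm top}$ of degree $n-1$ then extends $Q_a(0;x)$. Write
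$J(0;x)=\alpha e_n$ and $J'(0;x)=\beta e_{n-1}$. Here $\alpha\ne0$,
because no $y_i$ vanishes. Setting $(t,s)=(1,0)$ gives
\begin{equation}\label{eq:lastrow}
\beta e_{n-1}J(1;x)-\alpha e_nJ'(1;x)-\sum_aq_aq_a^{\rm top}=e_1\Lambda
\end{equation}
on $\bR^n$, with $\Lambda$ multiaffine.

The left side has no terms of degree less than $n-1$, and its component
of degree $n-1$ is multiaffine. A multiaffine multiple of $e_1$ is a
constant multiple of $e_1$, so that component is zero. Thus $e_1\Lambda$
has terms of degrees $n$ and $n+1$ only. Put $x=w\one$ in
\eqref{eq:lastrow} and divide by $w^n$. With $c_a=q_a^{\rm top}(\one)$,
and using \eqref{eq:diag}, we obtain
\[
n\beta\rho-\alpha\bigl((n-1)G+h\bigr)-\sum_ac_a\frac{R_a}w
=\kappa_0+\kappa_1w
\]
for some constants $\kappa_0,\kappa_1$. At $w=\frac12$ and at $w=1$, the
functions $h$, $h'$, $\rho'$ and $(R_a/w)'$ all vanish, and $G'=\rho$.
Differentiating therefore gives
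\[
-(n-1)\alpha\,\rho(\tfrac12)=\kappa_1=-(n-1)\alpha\,\rho(1),
\]
which contradicts \eqref{eq:values}.
\end{proof}

\subsection{The Laguerre form}

\begin{proof}[Proof of Theorem~\ref{thm:nosos}{\rm(b)}]
The form $\cL_\gamma$ is nonnegative by Laguerre's inequality for
real-rooted polynomials. Suppose that $\cL(1;x)=\sum_aq_a^2$ on $X$, with
$q_a$ and $R_a$ as in Lemma~\ref{lem:squares}. Subtracting a multiple of
$e_1$ from each $q_a$, we may assume that $R_a(1)=0$. Then $R_a$ vanishes
to order at least $n-3$ at $1$.

We have $\sum_aq_a^2-\cL(1;x)=e_1\Lambda$ with $\deg\Lambda\le n$. By
\eqref{eq:diag}, on the line $x=w\one$ this reads
\[
\sum_aR_a^2-\bigl((n-1)G^2+h^2+wGh'\bigr)=nw\,\Lambda(w\one).
\]
Every term on the left vanishes to order at least $2n-6$ at $w=1$. For
$n\ge7$ this exceeds $n$, so $\Lambda(w\one)$ is identically zero. Hence
\[
\sum_a(R_a/w)^2=(n-1)\rho^2+(h/w)^2+\rho\,h' .
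\]
Differentiate at $w=\frac12$. The left side gives zero by
Lemma~\ref{lem:squares}. The right side gives
$\rho(\frac12)h''(\frac12)$, which is nonzero by \eqref{eq:rho} and
\eqref{eq:values}. This is a contradiction.
\end{proof}

\begin{remark}
Sums of squares of a fixed degree form a closed cone, for forms and for
matrices. Both parts of Theorem~\ref{thm:nosos} therefore persist for all
nearby $y$, including those with distinct entries.

The proof of (b) also produces a discriminant without a certificate. The
quadratic $J(1;x)+2J'(1;x)u+J''(1;x)u^2$ in $u$ depends linearly on the
coefficients of the centered polynomial $P$, and it is real-rooted for
every $x\in X$. Its discriminant is $4\cL(1;x)$, which is not a sum of
squares on $X$ when $n\ge7$.
\end{remark}

\section{Further questions}\label{sec:questions}

The results above leave the following problems open.
\begin{enumerate}[label={\rm(\arabic*)}]
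\item Is the discriminant of every hyperbolic generalized derivative a
sum of squares in the root differences? Theorem~\ref{thm:nosos} excludes
a proof through the Hermite matrix, but it does not decide the question.

\item For which pairs $(n,r)$ does Conjecture~\ref{conj:sos} hold? Our
counterexamples have $n=r\ge7$. The computations in \cite{BLS} suggest
that $r=7$ is the first failing degree. Our argument uses the bound
$\deg\Lambda\le n$, and it gives nothing when $r$ is fixed and $n$ is
large.

\item Which rigid polynomials are needed in Theorem~\ref{thm:support}?
With one missing exponent, all but one are redundant. For a general
support, Example~\ref{ex:two-gaps} shows that the direct analogue of
$g_{n,j}$ need not be among them.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AP}
F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power
ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384.

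\bibitem{BLS}
G.~Blekherman, J.~Lindberg and K.~Shu, \emph{Symmetric hyperbolic
polynomials}, arXiv:2308.09653.

\bibitem{BB}
J.~Borcea and P.~Br\"and\'en, \emph{P\'olya--Schur master theorems for
circular domains and their boundaries}, Ann. of Math. (2) \textbf{170}
(2009), 465--492.

\bibitem{dB}
N.~G.~de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math.
J. \textbf{17} (1950), 197--226.

\bibitem{CC}
T.~Craven and G.~Csordas, \emph{Composition theorems, multiplier
sequences and complex zero decreasing sequences}, in: Value Distribution
Theory and Related Topics, Kluwer, 2004, 131--166.

\bibitem{CSV}
G.~Csordas, W.~Smith and R.~S.~Varga, \emph{Lehmer pairs of zeros, the de
Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis}, Constr.
Approx. \textbf{10} (1994), 107--129.

\bibitem{Kummer}
M.~Kummer, \emph{Spectral linear matrix inequalities}, Adv. Math.
\textbf{384} (2021), 107749.

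\bibitem{NPT}
T.~Netzer, D.~Plaumann and A.~Thom, \emph{Determinantal representations
and the Hermite matrix}, Michigan Math. J. \textbf{62} (2013), 407--420.

\bibitem{PS}
G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in
der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math.
\textbf{144} (1914), 89--113.

\bibitem{Riener}
C.~Riener, \emph{On the degree and half-degree principle for symmetric
polynomials}, J. Pure Appl. Algebra \textbf{216} (2012), 850--856.

\bibitem{RS}
C.~Riener and B.~Shapiro, \emph{Discriminants of derivatives: square
graphs and sums of squares}, arXiv:2605.25743.

\bibitem{SSV}
R.~Sanyal, B.~Sturmfels and C.~Vinzant, \emph{The entropic discriminant},
Adv. Math. \textbf{244} (2013), 678--707.

\bibitem{Saunderson}
J.~Saunderson, \emph{Certifying polynomial nonnegativity via hyperbolic
optimization}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 661--690.

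\end{thebibliography}

\end{document}
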